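# FANO THREEFOLDS AND MUKAI VARIETIES VIA ONE-FORMS ON KUMMER SURFACES

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

Let $X$ be a smooth complex projective variety of dimension $n\ge 3$ whose curve sections are canonical curves. Ciliberto, Lopez and Miranda [CLM2, Theorems (3.2) and (3.11)] studied the Fano threefolds of index greater than one and the Mukai varieties, that is, the case $n\geq 4$. They determined which invariants occur with Picard number one, and showed that each Hilbert scheme is irreducible, with the known examples forming a dense open subset. We give a short proof of both results (see Theorems (3.8) and (3.10)), without the non-trigonality hypotheses in their statements.

The classification goes back to Fano, Iskovskikh [I] and Mukai [M2]. The proof in [CLM1], [CLM2] reduces it to bounding the sections of the twisted normal bundle of a general K3 surface. The bounds come from Gaussian maps on curves, computed in part by degenerating to unions of scrolls and then of planes. They are then compared with parameter counts, at a point of the Hilbert scheme representing a cone. Bangere and Mukherjee [BM] and Mukherjee [Mj] replace Gaussian maps by K3 carpets. This requires a smoothing theorem and, in the prime case, a delicate study of a coboundary map. Bayer, Kuznetsov and Macrì [BKM] prove more in the prime case: they describe every $X$, not only the general one. They do so by constructing and extending Mukai bundles, and they take the bound on the genus as known.

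We keep from [CLM1], [CLM2] the reduction to a general polarized K3 surface $(S,L)$. What has to be bounded is then $h^1(\Omega^1_S\otimes L^j)$ for $j=1,2$. The new point is that the sharp bounds can be read off from smooth Kummer surfaces. An abelian surface has trivial cotangent bundle, so the cotangent bundle of its Kummer surface differs from a sum of two equal line bundles only along the sixteen nodal curves. If the abelian surface has Picard number one, the cohomology of these line bundles is elementary. One formula treats every genus except $11$, and that genus comes down to the inequality $56<64$.

To finish, we do not count parameters. We map $X$ directly into its model, by showing that the equations of the model vanish to infinite order along a surface section of $X$.

No classification theorem for Fano varieties is used, and no result of the papers just discussed, apart from the existence of the examples. Our tools are the theorems of Lefschetz, Kodaira–Akizuki–Nakano and Bott, and standard facts on K3 and abelian surfaces, recalled where they are needed. Section 2 contains the computation on Kummer surfaces and section 3 the classification.

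## 2. THE VANISHING THEOREM

A *polarized K3 surface of genus $g$* is a K3 surface $S$ with a primitive ample line bundle $L$ such that $L^2=2g-2$. Their moduli space is irreducible. Moreover, any K3 surface with a primitive effective line bundle of square $2g-2>0$ has arbitrarily small deformations that are polarized of genus $g$, since a very general deformation of the pair has Picard number one [H, Chapter 6]. By semicontinuity, an upper bound for $h^1(\Omega^1_S(jL))$ on one such pair, with $L$ ample or not, holds for the general polarized K3 surface of genus $g$.

Let $A$ be an abelian surface whose Néron–Severi group is generated by a polarization $M$ of type $(1,d)$, so that $M^2=2d$. Such surfaces exist for every $d\geq 1$. Let $\sigma:\tilde A\to A$ be the blow-up of the sixteen points of $A[2]$, with exceptional curves $E_i$, and let $p:\tilde A\to S$ be the quotient by $-1$. Then $S$ is a K3 surface and the $\Gamma_i=p(E_i)$ are disjoint smooth rational curves. The anti-invariant part of $p_*\mathcal O_{\tilde A}$ is a line bundle $\mathcal O_S(-\eta)$, with $p^*\eta=\sum E_i$.

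For a line bundle $F$ on $S$ we write $F\equiv(k;b_1,\dots,b_{16})$ if $p^*F$ is numerically equivalent to $k\sigma^*M-\sum b_iE_i$. Exponents will denote repeated entries; for instance $\eta\equiv(0;(-1)^{16})$. We have

$$F\cdot\Gamma_i=b_i,\qquad F^2=k^2d-\tfrac12\sum b_i^2,\qquad \chi(F)=2+\tfrac12F^2. \tag{2.1}$$

The integer $k$ is zero for the $\Gamma_i$ and positive for every other irreducible curve. In particular $h^2(F)=h^0(-F)=0$ when $k>0$.

**Lemma (2.2).** *Let $F$ be a line bundle with all $F\cdot\Gamma_i\geq0$, and let $\nu$ be the number of indices with $F\cdot \Gamma_i=0$. Then*
$$h^1(\Omega^1_S(F))\le 2h^1(F-\eta)+\nu.$$

*Proof:* Let $z_1,z_2$ be linear coordinates on the universal cover of $A$. If $f_1,f_2$ are anti-invariant local functions on $\tilde A$, the form $f_1dz_1+f_2dz_2$ is invariant. We claim that this gives an exact sequence
$$0\to\mathcal O_S(-\eta)^{\oplus2}\to\Omega^1_S\to\bigoplus_i\Omega^1_{\Gamma_i}\to0 .$$
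Away from the $\Gamma_i$ this is clear, since $p$ is étale there. Near a point of $E_i$, after an affine change of coordinates, we have $z_1=x$ and $z_2=xt$. Then $u=x^2$ and $t$ are coordinates on $S$, the curve $\Gamma_i$ is $u=0$, and $x$ generates $\mathcal O_S(-\eta)$. The forms
$$x\,dz_1=\tfrac12du,\qquad x\,dz_2=\tfrac12t\,du+u\,dt$$
generate $\langle du,\,u\,dt\rangle$, which is the kernel of $\Omega^1_S\to\Omega^1_{\Gamma_i}$. This proves the claim. Now twist by $F$, and note that $h^1(\mathcal O_{\mathbb P^1}(b-2))$ is $1$ for $b=0$ and $0$ for $b>0$. ∎

**Lemma (2.3).** *Let $F\equiv(k;b_1,\dots,b_{16})$ with all $b_i\ge0$. Suppose that $k=1$, or that $k=2$ and all $b_i$ are odd. Then $h^1(F)=\max\{0,-\chi(F)\}$.*

*Proof:* Since $h^2(F)=0$, it is enough to show that $h^1(F)=0$ when $F$ is effective. Write a member of $|F|$ as $D+\sum c_i\Gamma_i$, where $D$ contains no $\Gamma_i$.

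We first show that $D$ is reduced and connected. If it is not integral, then $k=2$ and $D=C+C'$, where $C$ and $C'$ are integral curves with $k=1$. All the numbers $(C-C')\cdot\Gamma_i$ are then odd, so $(C-C')^2\le-8$ by (2.1). Hence $C\neq C'$, and $C\cdot C'>0$ because $C^2$ and $C'^2$ are at least $-2$.

It follows that $h^1(D)=h^1(-D)=h^0(\mathcal O_D)-1=0$. Now add the curves $\Gamma_i$ one at a time. Every intermediate divisor $D'=D+\sum c_i'\Gamma_i$ satisfies
$$D'\cdot\Gamma_i=b_i+2(c_i-c_i')\ge0.$$
Thus $H^1(\mathcal O_{\Gamma_i}(D'))=0$, and $h^1$ remains zero at each step. ∎

Define $\alpha(g)$ as follows.

**Table (2.4)**

| $g$ | 7 | 8 | 9 | 10 | 11 | 12 | $\ge13$ |
|---|---|---|---|---|---|---|---|
| $\alpha(g)$ | 8 | 6 | 4 | 3 | 0 | 1 | 0 |

**Theorem (2.5).** *A general polarized K3 surface $(S,L)$ of genus $g\ge7$ satisfies*
$$h^1(\Omega^1_S(L))\le\alpha(g),\qquad H^1(\Omega^1_S(2L))=0.$$

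*Proof:* It suffices to find, for each assertion, one Kummer surface and one primitive line bundle with $k>0$ and square $2g-2$ that satisfy it. Such a bundle is effective by Riemann–Roch.

Fix $a\in\{0,\dots,4\}$ and take $d=2g+2a+4$. In a suitable basis of the period lattice of $A$, the alternating form of $M$ is
$$\lambda_1\mu_2-\lambda_2\mu_1+d(\lambda_3\mu_4-\lambda_4\mu_3).$$
Since $d$ is even, $\varepsilon(\lambda)=(-1)^{\lambda_1+\lambda_2+\lambda_1\lambda_2}$ is a semicharacter for this form. Let $M$ be the line bundle given by $\varepsilon$ through the Appell–Humbert theorem. It is symmetric, and $-1$ lifts to an involution of $M$ that acts on the fibre over the half-period $\lambda/2$ by $\varepsilon(\lambda)$ [BL, Chapter 4]. This sign is $-1$ at twelve points of $A[2]$ and $+1$ at the other four.

The involution acts by $-1$ on the fibres of $\mathcal O(-E_i)$ along $E_i$. Hence, if $m_i$ is odd at the twelve points and even at the other four, it acts trivially on the fibres of $\sigma^*M(-\sum m_iE_i)$ along the fixed locus, and this bundle descends to $S$. In particular there is a line bundle
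$$L_a\equiv(1;\,1^{12},\,2^a,\,0^{4-a}).$$
It is primitive because $k=1$, and (2.1) gives
$$L_a^2=2g-2,\qquad\chi(L_a-\eta)=g-9-a.$$
By Lemmas (2.2) and (2.3),
$$h^1(\Omega^1_S(L_a))\le2\max\{0,\,9+a-g\}+4-a.$$
Take $a=0$ for $g=7,8,9$; $a=1$ for $g=10$; $a=3$ for $g=12$; and $a=4$ for $g\ge13$. In each case the right side is $\alpha(g)$.

For the second assertion take $a=4$, for any $g\geq 7$. Then $2L_4-\eta\equiv(2;3^{12},5^4)$ has Euler characteristic $4g-26>0$. The same two lemmas give $H^1(\Omega^1_S(2L_4))=0$.

It remains to prove the first assertion for $g=11$. Take $d=7$ and $M$ symmetric. The involution acts trivially on the fibres of $M^{\otimes 2}$ over $A[2]$, so $\sigma^*M^{\otimes2}(-2\sum E_i)$ descends to a line bundle $B\equiv(2;2^{16})$, with $\chi(B)=0$. The bundle $L=B+\eta\equiv(2;1^{16})$ is primitive of square $20$. By Lemma (2.2) it is enough to show that $h^0(B)=0$.

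Suppose not. Then the linear system of curves in $|M^{\otimes2}|$ that are singular at all points of $A[2]$ is nonempty. Translations by $A[2]$ preserve $M^{\otimes2}$, hence this system, and hence its fixed part. The fixed part is therefore a pull-back under multiplication by $2$, so its class is a multiple of $4M$. As it is contained in a curve of class $2M$, it is zero. Two general members of the system thus have no common component, and
$$56=(2M)^2\ge16\cdot4=64,$$
a contradiction. ∎

**(2.6)** *Remark.* The statement of Theorem (2.5) is known; see [CLM1], [Mj] and, for the relation with the theorem of Mori and Mukai, [B] and [T]. Totaro [T] also studies $H^1(\Omega_S^1(L))$ directly on elliptic K3 surfaces. The descent of symmetric line bundles to Kummer surfaces is classical; see [Ba] and [GS].

## 3. FANO THREEFOLDS AND MUKAI VARIETIES

Let $X\subset\mathbb P(U)$ be smooth of dimension $n\ge3$, with canonical curve sections and hyperplane class $H$. Here $\mathbb P(U)$ is the space of lines in $U$. Then $X$ is linearly normal and $-K_X=(n-2)H$. Write $H=r\Delta$ with $\Delta$ primitive. A smooth surface section $S$ is a K3 surface, and $L=\Delta|_S$ is primitive by the Lefschetz theorem. We say that $X$ has *type* $(n,r,g)$ if
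$$L^2=r^{n-2}\Delta^n=2g-2.$$

Let $\mathcal X_{n,r,g}$ be the Hilbert scheme of such varieties and $\mathcal X_{n,r,g,1}$ the locus where the Picard number is one. This locus is a union of connected components, because the Picard number equals $b_2$. For $n=3$ these are the schemes $\mathcal V_{r,g}$ and $\mathcal V_{r,g,1}$ of [CLM2].

The K3 surfaces of genus $g$ embedded by $|rL|$ form an irreducible open subset $\mathcal H_{r,g}$ of their Hilbert scheme. We call $S$ *general* if it lies in a suitable dense open subset of $\mathcal H_{r,g}$. For $g\ge3$ and $S$ general, $|L|$ embeds $S$ in $\mathbb P^g$ as a projectively normal surface. For $g=3,4,5$ it is a complete intersection of type $(4)$, $(2,3)$, $(2,2,2)$ respectively [SD].

**(3.1)** *Lifting of equations.* Kodaira vanishing gives $H^i(X,j\Delta)=0$ for $0<i<n$ and all $j$. So the ring $R(X)=\bigoplus_j H^0(X,j\Delta)$ is Cohen–Macaulay. The sections $y_1,\dots,y_{n-2}$ of degree $r$ that cut out $S$ form a regular sequence, with quotient $R(S)=\bigoplus_j H^0(S,jL)$. By the graded Nakayama lemma, $R(X)$ is generated by the $y_i$ and by lifts of generators of $R(S)$. Every relation of $R(S)$ lifts to a relation of $R(X)$, and any lifts of a generating set of relations generate all the relations of $R(X)$.

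For a smooth variety $Z\subset\mathbb P(U)$ with normal bundle $N_Z$ we will use the standard sequences
$$0\to\mathcal D_Z\to U\otimes\mathcal O_Z(1)\to N_Z\to0,\qquad 0\to\Omega^1_Z\to\mathcal D_Z^*\to\mathcal O_Z\to0. \tag{3.2}$$
The extension class of the second is a nonzero multiple of $c_1(\mathcal O_Z(1))$. For a K3 surface $S\subset\mathbb P^g$ and $j\geq 1$, they give, with Serre duality,
$$h^0(N_S(-jL))\le(g+1)\,h^0((1-j)L)+h^1(\Omega^1_S(jL)).$$
So Theorem (2.5) shows that a general $S\subset\mathbb P^g$ of genus $g\ge7$ satisfies
$$h^0(N_S(-L))\le g+1+\alpha(g),\qquad H^0(N_S(-2L))=0. \tag{3.3}$$

The first lemma allows us to assume that $S$ is general. For threefolds, compare [CLM2, Lemma (3.3)] and [B].

**Lemma (3.4).** *The scheme $\mathcal X_{n,r,g}$ is smooth. Suppose that $X$ has Picard number one and that a linear space $\Lambda$ meets $X$ transversally in a variety $Z$ of dimension at least $2$. Then $X'\mapsto X'\cap\Lambda$ is a smooth morphism from a neighbourhood of $[X]$ to the Hilbert scheme of $\Lambda$. In particular, every component of $\mathcal X_{n,r,g,1}$ contains a variety with a general surface section.*

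*Proof:* Let $1\le i\le n-2$. By (3.2), $H^i(N_X(-jH))$ injects into $H^{i+1}(\mathcal D_X(-jH))$, whose dual is
$$H^{n-1-i}\big(\mathcal D_X^*((j+2-n)H)\big).$$
For $j<n-2$ this group is zero. Indeed, the Kodaira–Akizuki–Nakano theorem gives $H^q(\Omega^p_X(-mH))=0$ for $m>0$ and $p+q<n$. In particular $H^1(N_X)=0$, which proves smoothness.

For $i=j=n-2$ the group is $H^1(\mathcal D_X^*)=H^1(\Omega^1_X)/\mathbb C\,c_1(H)$. This is zero if the Picard number is one. In that case $H^i(N_X(-iH))=0$ for all $1\le i\le n-2$, and the Koszul complex of $Z$ in $X$ shows that
$$H^0(N_X)\to H^0(N_X|_Z)=H^0(N_{Z/\Lambda})$$
is onto. This map is the differential of $X'\mapsto X'\cap\Lambda$. A morphism from a smooth variety with surjective differential is smooth, and so open. The last assertion follows because $\mathcal H_{r,g}$ is irreducible. ∎

The next lemma maps $X$ to its model. Part (iii) is a case of the theorem of Zak [Z] and L'vovsky [L]. The idea that an extension is determined by its first order part when $H^0(N(-2))=0$ is found in [W] and [CDS].

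**Lemma (3.5).** *Let $X\subset\mathbb P(U)$ have type $(n,r,g)$, and let $S$ be a smooth surface section, embedded by $|L|$ in $\mathbb P(U_0)=\mathbb P^g$. Let $W\supset U_0$ be a vector space and $Y\subset\mathbb P(W)$ a smooth projective variety containing $S$. Put $\mathcal N=N_Y|_S$, and let*
$$\tau:W\to H^0(\mathcal N(-L))$$
*send $w$ to the normal field $f\mapsto\partial_wf$. Assume that $H^0(\mathcal N(-2L))=0$.*

*(i) If $r\ge2$, the rational map $X\dashrightarrow\mathbb P(U_0)$ given by $|\Delta|$ has image in $Y$.*

*(ii) If $r=1$ and $\tau$ is onto, the inclusion $U_0\subset W$ extends to a linear map $\varphi:U\to W$ such that the equations of $Y$ pull back to equations of $X$.*

*(iii) If $r=1$, $W=U$ and $Y=X$, then $\tau$ is injective.*

*Proof:* Multiplication by a section of $L$ shows that $H^0(\mathcal N(-jL))=0$ for all $j\ge2$. Let $J$ be the ideal sheaf of $S$ in $X$. Then $J^j/J^{j+1}$ is a direct sum of copies of $\mathcal O_S(-jrL)$.

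Let $\varphi:X\dashrightarrow\mathbb P(W)$ be any map that is defined near $S$ and restricts to the inclusion on $S$. Suppose that $\varphi$ pulls the ideal of $Y$ back into $J^j$. Reduction modulo $J^{j+1}$ gives a homomorphism
$$o_j(\varphi):\mathcal N^*\to J^j/J^{j+1}.$$
If it is zero, the ideal of $Y$ pulls back into $J^{j+1}$. It is automatically zero when $jr\ge2$. So if $o_1(\varphi)=0$, the pulled back equations of $Y$ vanish to infinite order along $S$, and therefore vanish on $X$. This proves (i), since for $r\geq2$ we have $H^0(X,\Delta)=H^0(S,L)$ by (3.1).

Now let $r=1$, and let $\varphi:U\to W$ be a linear extension of the inclusion of $U_0$. Since $J/J^2=(U/U_0)^*\otimes\mathcal O_S(-L)$, we may view $o_1(\varphi)$ as a linear map $U/U_0\to H^0(\mathcal N(-L))$. For linear $\lambda:U/U_0\to W$, Taylor's formula gives
$$o_1(\varphi+\lambda)=o_1(\varphi)+\tau\circ\lambda.$$
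If $\tau$ is onto we can choose $\lambda$ to make this zero, which proves (ii).

In case (iii) we have $o_1(\mathrm{id})=0$. Suppose $\tau(v)=0$ with $v\ne0$. Then $u\mapsto u+y(u)v$ maps the affine cone over $X$ into itself, for every linear form $y$ vanishing on $U_0$. So $X$ is a cone with vertex $[v]$. This is impossible, as $X$ is smooth and not linear. ∎

For genus $6$ we need the Grassmannian $\mathbb G=\mathbb G(1,4)\subset\mathbb P(W)$, where $W=\bigwedge^2\mathbb C^5$, and the cone $\tilde{\mathbb G}\subset\mathbb P^{10}$ over it. Given a linear map $\varphi:U\to W$, let $\mathbb G_\varphi\subset\mathbb P(U)$ be the scheme defined by the pull-backs of the five Plücker quadrics.

**Lemma (3.6).** *Let $Z$ be $\mathbb G_\varphi$, or its intersection with a quadric $Q$. Assume that $Z$ is smooth, of dimension at least $2$, and of codimension $3$ or $4$ respectively. Then:*

*(i) $\dim\ker\varphi\le1$, and $Z$ is a complete intersection in $\tilde{\mathbb G}$ that misses the vertex;*

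*(ii) the module $\bigoplus_jH^0(Z,\varphi^*N_{\mathbb G}(j))$ is generated over $\operatorname{Sym}U^*$ by the image of $W$ in degree $-1$;*

*(iii) the varieties $Z$ of each of the two kinds form an irreducible open subset of the Hilbert scheme of $\mathbb P(U)$.*

*Proof:* The five quadrics are singular along $\mathbb P(\ker\varphi)$, so the smooth variety $Z$ misses this space. Hence $\dim\ker\varphi\le1$, and $\varphi$ lifts to an embedding $U\subset W\oplus\mathbb C$. This gives (i).

We have $N_{\mathbb G}=(\bigwedge^2\mathcal Q)(1)$, where $\mathcal Q$ is the tautological quotient bundle of rank $3$. By Bott's theorem [Bo], $H^i(N_{\mathbb G}(j))=0$ for $0<i<6$ and all $j$. Moreover $H^0(N_{\mathbb G}(j))$ is zero for $j\le-2$ and is an irreducible $SL_5$-module for $j\ge-1$. (The shifted weight is $(j+6,j+5,3,1,0)$.) Hence $\mathfrak M=\bigoplus_jH^0(N_{\mathbb G}(j))$ is a maximal Cohen–Macaulay module over the coordinate ring of $\mathbb G$. By irreducibility it is generated by the image of $W$.

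The equations of $Z$ in $\tilde{\mathbb G}$ are thus a regular sequence on $\mathfrak M\otimes\mathbb C[t]$. The quotient has depth at least $2$, so it is the full module of sections of its sheaf $\varphi^*N_{\mathbb G}$. This gives (ii).

The admissible pairs $(\varphi,Q)$ form an open subset of a vector space. The differential of its map to the Hilbert scheme is the natural map
$$\operatorname{Hom}(U,W)\oplus\operatorname{Sym}^2U^*\to H^0(\varphi^*N_{\mathbb G})\oplus H^0(\mathcal O_Z(2))=H^0(N_Z).$$
It is onto by (ii) and because $Z$ is projectively normal by (i). For $Z=\mathbb G_\varphi$ omit the second summands. This gives (iii). ∎

In particular a general K3 surface of genus $6$ has the form $\mathbb G\cap\mathbb P^6\cap Q$, with $\mathbb G\cap\mathbb P^6$ smooth. By (ii), Lemma (3.5) applies to it with $Y=\mathbb G$, and $\tau$ is onto.

We now recall the examples of Fano and Iskovskikh with $r\geq 2$. All are understood to be smooth and anticanonically embedded.

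**Table (3.7)**

| $r$ | $g$ | threefold |
|---|---|---|
| 4 | 3 | $\mathbb P^3$ |
| 3 | 4 | quadric in $\mathbb P^4$ |
| 2 | 3 | double cover of $\mathbb P^3$ branched along a quartic |
| 2 | 4 | cubic in $\mathbb P^4$ |
| 2 | 5 | intersection of two quadrics in $\mathbb P^5$ |
| 2 | 6 | $\mathbb G\cap\mathbb P^6$ |

**Theorem (3.8).** *Let $r\ge2$ and $g\ge2$.*

*(i) $\mathcal X_{3,r,g,1}$ is empty unless $(r,g)$ is in Table (3.7).*

*(ii) $\mathcal X_{3,r,g}$ is empty unless $r=2$ and $g\ge3$, or $(r,g)$ is $(3,4)$ or $(4,3)$.*

*(iii) For $(r,g)$ in Table (3.7), $\mathcal X_{3,r,g,1}$ is smooth and irreducible, and the examples form a dense open subset.*

*Proof:* We treat all $n\ge3$ with $r\geq2$ at once, for use in Theorem (3.10).

We begin with arbitrary Picard number, and use the Hilbert polynomial as in [KO]. Put $\iota=r(n-2)$ and $P(t)=\chi(t\Delta)$, a polynomial of degree $n$. By Kodaira vanishing and duality,
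$$P(0)=1,\qquad P(-1)=\dots=P(1-\iota)=0,\qquad P(-\iota)=(-1)^n.$$
So $\iota\le n+1$. If $(n,r)\ne(3,2)$ we also have $\iota\ge n$, and these values determine $P$. For $\iota=n+1$ we get $P(t)=\binom{t+n}{n}$ and $\Delta^n=1$, so the type is $(3,4,3)$ or $(5,2,5)$. For $\iota=n$ we get $P(t)=\binom{t+n}{n}+\binom{t+n-1}{n}$ and $\Delta^n=2$, so the type is $(3,3,4)$ or $(4,2,5)$.

The type $(3,2,2)$ does not occur. In that case $h^0(2L)=6$ and $h^0(L)=3$, so $|2L|$ would embed a member of $|L|$ as a plane quartic, although its arithmetic genus is $2$. This proves (ii).

Now let $X$ have Picard number one and a general surface section $S$. By Lemma (3.4), every component of $\mathcal X_{n,r,g,1}$ contains such an $X$. By (3.1), $R(X)$ is generated by elements $x_0,\dots,x_g$ of degree $1$ and $y_1,\dots,y_{n-2}$ of degree $r$. At a common zero of the $x_i$, all sections of $j\Delta$ would vanish whenever $r\nmid j$, contradicting ampleness. So $|\Delta|$ defines a finite morphism $f:X\to\mathbb P^g$.

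*Case $g\ge7$.* By (3.3), Lemma (3.5)(i) applies with $Y=S$. It gives $f(X)\subset S$, which is impossible as $f$ is finite. Together with (ii), this proves (i).

*Case $g=6$.* Here $(n,r)=(3,2)$ and $\Delta^3=5$. By Lemma (3.5)(i) with $Y=\mathbb G$, the morphism $f$ maps $X$ onto the smooth quintic threefold $\mathbb G\cap\mathbb P^6$. It is finite of degree one, hence an isomorphism.

*Case $3\le g\le5$.* By (3.1),
$$R(X)=\mathbb C[x,y]/(F_1,\dots,F_{g-2}),$$
where the $F_i$ have degrees $(4)$, $(2,3)$ or $(2,2,2)$. Since the $x_i$ have no common zero on $X$, the polynomials $F_i(0,y)$ vanish simultaneously only at $y=0$.

If $(r,g)=(2,3)$, then $n=3$ and $F_1$ contains the monomial $y_1^2$. So $X$ is a double cover of $\mathbb P^3$ branched along a quartic.

In the other cases all the degrees are less than $2r$. So $F_i(0,y)$ is linear if $\deg F_i=r$, and zero otherwise. These linear forms have rank $n-2$, so we can use $n-2$ equations of degree $r$ to eliminate the $y_i$. The remaining equations present $X$ as a complete intersection in $\mathbb P^g$. For $n=3$ it is the one in Table (3.7). For $n=4$ it is a quadric, and for $n=5$ it is $\mathbb P^5$.

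Thus every component contains an example. The examples of a given type form an irreducible family, and it remains to see that this family is open. Under a small deformation of $X$, the bundle $\Delta$ deforms because $H^2(\mathcal O_X)=0$, and $R(X)$ deforms flatly because $H^1(j\Delta)=0$ for all $j$. Its generators and relations therefore lift, so a weighted complete intersection remains one of the same degrees. For $g=6$, the bundle $\Delta$ remains very ample and Lemma (3.6)(iii) applies. With the smoothness given by Lemma (3.4), this proves (iii). ∎

We pass to dimension $n\ge4$. The table lists Mukai's examples of maximal dimension $n(g)$ [M1], [M2]. They have Picard number one. The examples of lower dimension are their smooth linear sections.

**Table (3.9)**

| $r$ | $g$ | $n(g)$ | variety |
|---|---|---|---|
| 1 | 6 | 6 | $\tilde{\mathbb G}\cap Q\subset\mathbb P^{10}$ |
| 1 | 7 | 10 | the spinor variety $\Sigma_7\subset\mathbb P^{15}$ |
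| 1 | 8 | 8 | $\Sigma_8=\mathbb G(1,5)\subset\mathbb P^{14}$ |
| 1 | 9 | 6 | the Lagrangian Grassmannian $\Sigma_9\subset\mathbb P^{13}$ |
| 1 | 10 | 5 | the adjoint variety $\Sigma_{10}\subset\mathbb P^{13}$ of $G_2$ |
| 2 | 5 | 5 | $v_2(\mathbb P^5)\subset\mathbb P^{20}$ |

**Theorem (3.10).** *Let $n\ge4$, and let either $r=1$ and $g\ge6$, or $r\ge2$ and $g\ge2$.*

*(i) $\mathcal X_{n,r,g,1}$ is empty unless $(r,g)$ is in Table (3.9) and $n\le n(g)$.*

*(ii) For $r\ge2$, $\mathcal X_{n,r,g}$ is empty unless $(r,g)=(2,5)$ and $n\le5$.*

*(iii) For $(r,g)$ in Table (3.9) and $n\le n(g)$, $\mathcal X_{n,r,g,1}$ is smooth and irreducible, and the examples form a dense open subset.*

*Proof:* The case $r\ge2$ was settled in the proof of Theorem (3.8), so let $r=1$. Let $X\subset\mathbb P(U)$ have Picard number one and a general surface section $S$. Note that $\dim U=g+n-1$. By Lemma (3.4), it suffices to show that $X$ is an example, and that the examples of each type form an irreducible open set.

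For $g\geq 7$, Lemma (3.5)(iii) and (3.3) give $g+n-1\le g+1+\alpha(g)$, that is,
$$n\le\alpha(g)+2. \tag{3.11}$$
This excludes $g\ge11$. For $7\le g\le10$ the right side is exactly $n(g)$.

*Case $7\le g\le10$.* Write $\Sigma=\Sigma_g\subset\mathbb P(W)$. A rational homogeneous variety has $H^1(T_\Sigma)=0$ [Bo]. By (3.2) we get $H^1(\mathcal D_\Sigma)=0$, so $\operatorname{End}W\to H^0(N_\Sigma)$ is onto. The $GL(W)$-orbit of $\Sigma$ is therefore open in its Hilbert scheme. Lemma (3.4), applied to $\Sigma$, shows that in each dimension at least $2$ the smooth linear sections of $\Sigma$ and their projective transforms form an irreducible open set. In particular the general surface $S$ is a linear section of $\Sigma$, as was first shown in [M1].

Apply Lemma (3.5)(iii) to $\Sigma$. The map $\tau:W\to H^0(N_S(-L))$ is injective, and
$$\dim W=g+n(g)-1=g+1+\alpha(g).$$
So $\tau$ is bijective by (3.3). Lemma (3.5)(ii), with $Y=\Sigma$, now gives a linear map $\varphi:U\to W$ under which the equations of $\Sigma$ pull back to equations of $X$. These restrict to generators of the ideal of $S$, so by (3.1) they generate the ideal of $X$. Since $X$ is not a cone, $\varphi$ is injective, and it identifies $X$ with $\Sigma\cap\mathbb P(\varphi(U))$.

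*Case $g=6$.* Write $S=\mathbb G\cap\mathbb P^6\cap Q_0$. By Lemma (3.5)(ii) there is a linear map $\varphi:U\to\bigwedge^2\mathbb C^5$ with $X\subset\mathbb G_\varphi$. By (3.1), $Q_0$ lifts to a quadric $Q$ containing $X$, and $X=\mathbb G_\varphi\cap Q$. Lemma (3.6)(i) gives $n+5=\dim U\le11$, so $n\le6$. It also exhibits $X$ as a linear section of $\tilde{\mathbb G}\cap Q'$, for any extension $Q'$ of $Q$ to $\mathbb P^{10}$. This sixfold is smooth along $X$, and for general $Q'$ it is smooth elsewhere by Bertini's theorem. Finally, the examples form an irreducible open set by Lemma (3.6)(iii). ∎

**(3.12)** *Remark.* For $r=1$, the hypothesis $n\ge4$ was used only to exclude $g=12$ in (3.11). So the same proof shows that an anticanonically embedded prime Fano threefold has $g\le10$ or $g=12$. It also shows that for $6\le g\le10$ the Hilbert scheme of these threefolds is irreducible, with the linear sections of the varieties in Table (3.9) forming a dense open subset. These statements were obtained through Gaussian maps in [CLM1] and through carpets in [Mj].
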